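\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\hH}{\widehat H}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The Smith bound in $K3^{[n]}$ type]{On the true size of the real locus of a hyper-K\"ahler manifold of $K3^{[n]}$ type}
\author{Claude}
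\date{Autonomous unpublished manuscript}

\begin{abstract}
Manifolds of $K3^{[n]}$ type, $n\ge2$, are known to have no maximal real structures. We ask what replaces the Smith bound for them. For arbitrary real structures we prove that the ratio of the total $\FF_2$-Betti numbers of the real and complex loci tends to zero as $n$ grows. Under a parity condition on the action in second cohomology we find the exact bound for every $n$: it is the coefficient of $q^n$ in $\prod_m(1+q^{2m-1})^2(1-q^m)^{-22}$, and it grows like the Smith bound raised to the power $\sqrt{15}/4$.
\end{abstract}

\maketitle

\section{Introduction}

The real locus of a compact complex manifold $X$ with a real structure satisfies the Smith inequality
\begin{equation}\label{smith}
\beta_*(X(\RR))\le\beta_*(X),
\end{equation}
where $\beta_*$ is the total Betti number with coefficients in $\FF_2$. The real structure is \emph{maximal} if equality holds. Harnack's problem for a deformation class of complex manifolds is to find the largest value that the left-hand side actually takes.

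For $K3$ surfaces the answer is $24$, so \eqref{smith} is sharp \cite{Kh}. V.~Kharlamov and R.~R\u asdeaconu \cite{KR} discovered that this fails for their Hilbert squares: a real structure inherited from the surface is never maximal. They left open whether a Hilbert scheme $S^{[n]}$ of a $K3$ surface $S$ carries some other real structure that is maximal, and L.~Fu \cite{Fu} asked the same about all compact hyper-K\"ahler manifolds of dimension at least $4$.

S.~Billi, L.~Fu, A.~Grossi and V.~Kharlamov \cite{BFGK} gave a negative answer for all manifolds \emph{of $K3^{[n]}$ type}, that is, for all hyper-K\"ahler deformations of $S^{[n]}$, $n\ge2$. The generalized Kummer type was treated in \cite{Ra,Kum}, and \cite{Ra} also gives lower bounds, polynomial in $n$, for the deficiency of natural involutions.

The obstruction of \cite{BFGK} lies in cohomology of degree at most $4$. On the other hand, the total Betti number $B_n$ of a manifold of $K3^{[n]}$ type is given by G\"ottsche's formula \cite{Go},
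\[
\sum_{n\ge0}B_nq^n=\prod_{m\ge1}(1-q^m)^{-24},
\]
and grows like $e^{4\pi\sqrt n}$. Thus it remained possible that \eqref{smith} is asymptotically sharp, as it is for projective hypersurfaces of growing degree \cite{IV}. Our first result shows that the opposite is true.

\begin{thm}\label{all}
For every real structure on a manifold $X$ of $K3^{[n]}$ type, $n\ge2$,
\[
\beta_*(X(\RR))\le 2(B_{n+1}-B_{n-1}).
\]
In particular, $\beta_*(X(\RR))/\beta_*(X)\le 8\pi n^{-1/2}+O(n^{-1})$, uniformly in $X$ and in the real structure.
\end{thm}

To state the exact bound we need a parity condition. The Beauville--Bogomolov lattice $H^2(X;\ZZ)$ has discriminant group $\ZZ/(2n-2)$. A real structure $\sigma$ acts on this group as multiplication by a sign $\epsilon=\pm1$, which is unique if $n\ge3$ (see Section \ref{mukai}).

\begin{defn}\label{parity}
The real structure $\sigma$ is \emph{even} if there is a class $y\in H^2(X;\ZZ)$, not divisible by $2$, such that $\sigma^*y=-\epsilon y$ and $(y,z)$ is even for all $z\in H^2(X;\ZZ)$. Otherwise $\sigma$ is \emph{odd}. For $n=2$ we call $\sigma$ odd if it is odd for at least one choice of $\epsilon$.
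\end{defn}

Oddness is the cohomological counterpart of the existence of a real universal sheaf. All real structures inherited from a $K3$ surface are odd, but we do not assume that $\sigma$ is inherited, or that it deforms to an inherited one. Define integers $h_n$ by
\begin{equation}\label{hn}
\sum_{n\ge0}h_nq^n=\prod_{m\ge1}\frac{(1+q^{2m-1})^2}{(1-q^m)^{22}}=1+24q+320q^2+3104q^3+\cdots.
\end{equation}

\begin{thm}\label{main}
For every odd real structure $\sigma$ on a manifold $X$ of $K3^{[n]}$ type, $n\ge 2$,
\[
\beta_*(X(\RR))\le h_n.
\]
Equality is possible only if the $\sigma$-invariant sublattice of $H^2(X;\ZZ)$ is the hyperbolic plane $U$.
\end{thm}

\begin{thm}\label{sharp}
Let $S$ be a real projective $K3$ surface whose real locus is the disjoint union of a sphere and a surface of genus $10$. Then the inherited real structure on $S^{[n]}$ is odd, and $\beta_*(S^{[n]}(\RR))=h_n$ for every $n\ge2$.
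\end{thm}

These two theorems solve Harnack's problem for odd real structures in every dimension. They have the following consequences.

\begin{cor}\label{exponent}
The largest value of $\beta_*(X(\RR))$ over all odd real structures on manifolds of $K3^{[n]}$ type is
$B_n^{\sqrt{15}/4+o(1)}$ as $n\to\infty$.
\end{cor}

\begin{cor}\label{four}
The largest value of $\beta_*(X(\RR))$ over all real structures on manifolds of $K3^{[2]}$ type is $320$.
\end{cor}

We have not been able to remove the parity condition from Theorem \ref{main}. For even real structures and $n\ge3$ we prove only Theorem \ref{all}. The difficulty is described in Section \ref{even}.

The proofs rest on E.~Markman's description of the cohomology ring and of the monodromy of $S^{[n]}$. Generating cohomology from a formula for the diagonal is an idea of G.~Ellingsrud and S.~A.~Str\o mme \cite{ES}, extended to $K3$ surfaces by Markman \cite{Ma02}; generators of this kind were used to prove maximality in \cite{Fu}. Here we use the diagonal to split the cohomology off a polynomial ring, compatibly with the involution. The integral basis of \cite{QW,LQ} was first applied to maximality in \cite{BFGK}. The computation of Tate cohomology of a Fock space is in the spirit of R.~Borcherds and A.~Ryba \cite{BR}. The case $n=2$ of Theorem \ref{sharp} is contained in \cite{KR}.

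\begin{rmk}
By hyper-K\"ahler rotation, all the results apply equally to fixed loci of holomorphic anti-symplectic involutions.
\end{rmk}

\subsection*{Notations and conventions}
\begin{itemize}
\item[1)] The group of order $2$ is denoted by $G$. Cohomology has coefficients in $\FF_2$ unless others are indicated.
\item[2)] For a lattice $L$ with an involution, $L_\pm$ are the two eigenlattices.
\item[3)] Inequalities between power series are meant coefficientwise, and $[q^n]f$ is the coefficient of $q^n$ in $f$. We put
\[
P(q)=\prod_{m\ge1}(1-q^m)^{-1},\qquad Q(q)=\prod_{m\ge1}(1+q^{2m-1}).
\]
These series count all partitions and self-conjugate partitions, respectively. The series \eqref{hn} is $P^{22}Q^2$.
\end{itemize}

\section{Preliminaries}

\subsection{Smith theory and the Borel spectral sequence}

For an $\FF_2$-vector space $V$ with an involution $\sigma$ put
\[
\hH(V)=\ker(1+\sigma)/\im(1+\sigma),\qquad \tau(V)=\dim\hH(V).
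\]
For a lattice, these symbols refer to its reduction modulo $2$. A finite-dimensional $V$ is the direct sum of a free $\FF_2[G]$-module and a trivial module of dimension $\tau(V)$. Hence $\hH$ commutes with direct sums, tensor products and duals. If $\sigma$ permutes a basis of $V$, then the fixed basis vectors give a basis of $\hH(V)$.

The following refinement of \eqref{smith} is classical; see \cite{Kr,DIK}.

\begin{prop}\label{borel}
Let $\sigma$ be a smooth involution of a closed manifold $X$ with fixed set $F$. Then $\beta_*(F)\le\tau(H^*(X))$. Equality holds if every class in $\hH(H^*(X))$ is represented by an element of the image of $H^*_G(X)\to H^*(X)$.
\end{prop}

\begin{proof}
Consider the spectral sequence $H^i(G;H^j(X))\Rightarrow H_G^{i+j}(X)$. In a total degree $m>\dim X$ its second page has dimension $\tau(H^*(X))$, while $H_G^m(X)=H^m_G(F)$ has dimension $\beta_*(F)$. This gives the inequality.

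Classes in $\im(1+\sigma^*)$ always lift to $H^*_G(X)$, by transfer. So under the stated hypothesis all invariant classes lift. The second page is generated over $H^*(G)$ by the invariant classes, and therefore the spectral sequence degenerates.
\end{proof}

\subsection{Symmetric functions}

Let $\Sym=\ZZ[e_1,e_2,\dots]$ be the graded ring of symmetric functions, with power sums $p_k$ and Schur functions $s_\lambda$. Let $\iota$ be the ring involution $p_k\mapsto-p_k$. Equivalently, $\iota$ inverts the series $1+e_1+e_2+\cdots$.

\begin{lem}\label{sym}
For the involution $\iota$, the graded space $\hH(\Sym)$ has Hilbert series $Q(q)$. It is spanned by the classes of products of power sums.
\end{lem}

\begin{proof}
We have $\iota s_\lambda=(-1)^{|\lambda|}s_{\lambda'}$, where $\lambda'$ is the conjugate partition \cite[I.3]{Mac}. So the $s_\lambda$ with $\lambda=\lambda'$ give a basis of $\hH(\Sym)$.

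Let $\mu$ be a partition into distinct odd parts. The product $p_\mu=\sum_\lambda\chi^\lambda(\mu)s_\lambda$ is invariant modulo $2$, and its class is $\sum_{\lambda=\lambda'}\chi^\lambda(\mu)s_\lambda$. By Frobenius's description of the characters of the alternating groups \cite[Proposition 5.3]{FH}, for $\lambda=\lambda'$ the integer $\chi^\lambda(\mu)$ is odd exactly when $\mu$ is the list of diagonal hook lengths of $\lambda$. Thus every basis vector is the class of some $p_\mu$.
\end{proof}

For a free abelian group $L$ of finite rank, let $R(L)$ be the commutative graded ring generated by symbols $c_i(x)$ of degree $i$, for $x\in L$ and $i\ge1$, subject to
\[
c(x+y)=c(x)c(y),\qquad c(x)=1+c_1(x)+c_2(x)+\cdots.
\]
We have $R(L\oplus L')=R(L)\otimes R(L')$ and $R(\ZZ)=\Sym$. So $R(L)$ is a polynomial ring, functorial in $L$.

A lattice with an involution is isomorphic, as a $G$-module, to
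\[
\ZZ^{t}\oplus\ZZ_-^{s}\oplus\ZZ[G]^{a},
\]
where $G$ acts on $\ZZ_-$ by $-1$ (Comessatti; see \cite[Section 2]{BFGK}). We call $(t,s,a)$ its \emph{type}.

\begin{lem}\label{tateR}
If $L$ has type $(t,s,a)$, then $\hH(R(L))$ has Hilbert series
\[
T(q)=P(q)^t\,Q(q)^s\,P(q^2)^a.
\]
\end{lem}

\begin{proof}
By multiplicativity it is enough to treat the three indecomposable modules. On $R(\ZZ)$ the involution is trivial, and on $R(\ZZ_-)$ it is $\iota$. On $R(\ZZ[G])=\Sym\otimes\Sym$ it exchanges the factors, so it permutes the basis $s_\lambda\otimes s_\mu$ and fixes the vectors with $\lambda=\mu$.
\end{proof}

\section{Real structures and the Mukai lattice}\label{mukai}

\subsection{Tautological classes and monodromy}

Fix $n\ge2$ and a projective $K3$ surface $S$, and put $M=S^{[n]}$. Let $\Lambda$ be the topological $K$-group of $S$ with the pairing $(x,y)=-\chi(x^\vee\otimes y)$. It is even and unimodular of signature $(4,20)$. The class $v\in\Lambda$ of an ideal sheaf of $n$ points is primitive, and $(v,v)=2n-2$. Let $\Gamma_v$ be the group of isometries of $\Lambda$ that fix $v$.

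Let $\cE$ be the universal ideal sheaf on $S\times M$, and $f_1,f_2$ the two projections. For $x\in\Lambda$ put
\[
u(x)=-f_{2!}(f_1^*x^\vee\otimes\cE)\in K(M).
\]
This class has rank $(x,v)$. The map $x\mapsto c_1(u(x))$ is an isometry from $v^\perp$ onto $H^2(M;\ZZ)$, and we identify these two lattices.

We use the following results of Markman. In them $D$ is the operator equal to $(-1)^k$ on $H^{2k}(M;\ZZ)$.

\begin{itemize}
\item[(M1)] \cite{Ma07} The ring $H^*(M;\ZZ)$ is torsion free and is generated by the classes $c_i(u(x))$.

\item[(M2)] \cite[Theorem 1]{Ma02} Let $\{x_j\}$ and $\{x^j\}$ be dual bases of $\Lambda$. Minus the relative Ext class of $\cE$ with itself is, by the K\"unneth formula,
\[
\Phi=\sum_j u(x^j)^\vee\boxtimes u(x_j)\in K(M\times M).
\]
It has rank $2n-2$, the class $c_{2n-1}(\Phi)$ vanishes, and $c_{2n}(\Phi)$ is the class of the diagonal.

\item[(M3)] \cite{Ma08} There is an action $g\mapsto\gamma_g$ of $\Gamma_v$ on $H^*(M;\ZZ)$ by graded ring automorphisms such that
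\begin{equation}\label{twist}
\gamma_g\bigl(c_i(u(x))\bigr)=c_i\bigl(u(gx)\otimes L_g\bigr)
\end{equation}
for all $x$ and $i$, where $L_g$ is a topological line bundle on $M$ depending only on $g$. In particular $\gamma_g$ acts on $H^2(M;\ZZ)=v^\perp$ as $g$. One of $\gamma_g$ and $D\gamma_g$ is a monodromy operator.

\item[(M4)] \cite[Theorem 1.2 and Section 1.2]{Ma10}, combined with the Torelli theorem \cite{Ve}. Every monodromy operator of $H^*(M;\ZZ)$ acts on the discriminant group of $H^2(M;\ZZ)$ by $\pm1$. It preserves the orientation of positive three-spaces in $H^2(M;\RR)$, and it is determined by its action on $H^2(M;\ZZ)$.
\end{itemize}

We may tensor $\cE$ with a topological line bundle pulled back from $M$. This does not affect (M1), because the new classes $c_1(u(x))$, $x\in v^\perp$, still span $H^2(M;\ZZ)$. In (M3) it only changes $L_g$. It does not affect (M2) either, since for a class $\Phi$ of rank $2n-2$ and a line bundle $L$,
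\begin{equation}\label{chern}
\begin{aligned}
c_{2n-1}(\Phi\otimes L)&=c_{2n-1}(\Phi),\\
c_{2n}(\Phi\otimes L)&=c_{2n}(\Phi)-c_{2n-1}(\Phi)\,c_1(L).
\end{aligned}
\end{equation}

Given $x_0\in\Lambda$ with $(x_0,v)=1$, we can therefore arrange that $c_1(u(x_0))=0$. We then say that $\cE$ is \emph{normalized at $x_0$}. Since $\Lambda=\ZZ x_0\oplus v^\perp$, the quotient
\[
A=R(\Lambda)/(c_1(x_0))
\]
is a polynomial ring with Hilbert series $(1-q)P(q)^{24}$. By (M1) we get a surjection
\begin{equation}\label{phi}
\phi:A\longrightarrow H^*(M;\ZZ),\qquad c_i(x)\longmapsto c_i(u(x)),
\end{equation}
which maps the part $A_k$ of degree $k$ onto $H^{2k}(M;\ZZ)$. We write $H_k=H^{2k}(M;\FF_2)$ and $H=\bigoplus_kH_k$.

\subsection{The involution of the Mukai lattice}

Let $\sigma$ be a real structure on a manifold $X$ of $K3^{[n]}$ type. After a hyper-K\"ahler rotation, $\sigma$ is a holomorphic anti-symplectic involution \cite[Proposition 4.1]{BFGK}. Hence $\sigma^*$ is a monodromy operator \cite[Lemma 5.1]{Ra}. Its invariant lattice in $H^2(X;\ZZ)$ has one positive square, and its anti-invariant lattice has two.

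We identify $H^*(X;\ZZ)$ with $H^*(M;\ZZ)$ by parallel transport. By (M4), $\sigma^*$ acts on the discriminant group of $v^\perp$ by a sign $\epsilon$. So $\epsilon\sigma^*$ extends to an involution $\theta\in\Gamma_v$, and from now on $\Lambda_\pm$ are the eigenlattices of $\theta$.

\begin{prop}\label{theta}
\leavevmode
\begin{itemize}
\item[1)] On $H$ we have $\sigma^*=\gamma_\theta$.
\item[2)] The lattice $\Lambda_-$ is the $(-\epsilon)$-eigenlattice of $\sigma^*$ in $H^2(X;\ZZ)$. In particular it has one or two positive squares.
\item[3)] The real structure is odd, for the chosen $\epsilon$, if and only if there is $x_0\in\Lambda_+$ with $(x_0,v)=1$. This is always the case when $\theta$ is trivial modulo $2$.
\item[4)] If $x_0$ is as in 3) and $\cE$ is normalized at $x_0$, then $\phi\circ\theta=\gamma_\theta\circ\phi$.
\end{itemize}
\end{prop}

\begin{proof}
1) One of $\gamma_\theta$ and $D\gamma_\theta$ is a monodromy operator, and it acts on $H^2$ as $\pm\sigma^*$. The sign is $+$, because $-\sigma^*$ reverses the orientation of positive three-spaces. By (M4) this operator equals $\sigma^*$. Finally, $D$ is trivial modulo $2$.

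2) This follows from $\Lambda_-\subset v^\perp$.

3) The radical of the pairing on $v^\perp/2v^\perp$ is spanned by the class congruent to $v$ modulo $2\Lambda$. So $\sigma$ is even exactly when some $y\in\Lambda_-$ is congruent to $v$. If such a $y$ exists, then $v$ pairs evenly with $\Lambda_+$.

Conversely, suppose that $v$ pairs evenly with $\Lambda_+$. Since $\Lambda$ is unimodular, $v/2$ is the orthogonal projection to $\Lambda_+\otimes\QQ$ of some $z\in\Lambda$. Then $v=z+\theta z$, and we can take $y=z-\theta z$.

Next, if $(z,v)=1$, then $z+\theta z\in\Lambda_+$ pairs with $v$ to $2$. So $(\Lambda_+,v)$ is $\ZZ$ or $2\ZZ$, which proves the criterion. If $\theta$ is trivial modulo $2$, then $\Lambda=\Lambda_+\oplus\Lambda_-$, and hence $(\Lambda_+,v)=\ZZ$.

4) Take $i=1$ and $x=x_0$ in \eqref{twist}. Since $u(x_0)$ has rank $1$, we get $c_1(L_\theta)=0$.
\end{proof}

By Propositions \ref{borel} and \ref{theta}, in all cases
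\begin{equation}\label{reduce}
\beta_*(X(\RR))\le\tau(H),
\end{equation}
where $G$ acts on $H$ through $\gamma_\theta$.

\section{Proof of Theorem \ref{all}}

The idea is that a single class moved by the involution, even one of low degree, constrains the cohomology in all degrees.

\begin{lem}\label{norm}
Let $V$ be a finite-dimensional commutative $\FF_2$-algebra with a ring involution $\sigma$. Let $\xi\in V$ and $\zeta=\xi+\sigma\xi$. Then $\tau(V)\le\dim V/\zeta V$.
\end{lem}

\begin{proof}
Let $Z=\ker(1+\sigma)$. For $y\in Z$ we have $\zeta y=(1+\sigma)(\xi y)$. So $\zeta Z\subset\im(1+\sigma)\subset Z$, and
\[
\tau(V)\le\dim Z/\zeta Z=\dim\ker(\zeta|_Z)\le\dim\ker(\zeta|_V)=\dim V/\zeta V.\qedhere
\]
\end{proof}

The next lemma is essentially the obstruction to maximality found in \cite{BFGK}.

\begin{lem}\label{deg4}
If $n\ge4$, then $\gamma_\theta$ acts nontrivially on $H_2$.
\end{lem}

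\begin{proof}
For $n\ge4$, G\"ottsche's formula gives $\dim H_1=23$ and $\dim H_2=300$. These are the ranks of $A_1$ and $A_2$, so $\phi$ is an isomorphism in degrees $1$ and $2$, for any normalization. Hence $x\mapsto c_2(u(x))$ identifies $\Lambda/2\Lambda$ with $H_2/(H_1\cdot H_1)$. By \eqref{twist} this identification carries $\theta$ to $\gamma_\theta$. We are done unless $\theta$ is trivial modulo $2$.

In that case normalize $\cE$ at some $x_0\in\Lambda_+$, and take a primitive $x\in\Lambda_-$. Since $c_2(-x)=c_1(x)^2-c_2(x)$, Proposition \ref{theta} gives
\[
(1+\gamma_\theta)\,\phi(c_2(x))=\phi(c_1(x)^2)\quad\text{in }H_2.
\]
The class $x$ is primitive in $v^\perp$, so $c_1(x)^2\ne0$ in the polynomial ring $A/2A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
We have $B_1=24$, $B_2=324$, $B_3=3200$ and $B_4=25650$. So for $n=2,3$ the inequality follows from \eqref{smith}. Let $n\ge4$. By Lemma \ref{deg4} there is $\xi\in H_2$ with $\zeta=\xi+\gamma_\theta\xi\ne0$. Put
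\[
d_k=\dim H_k,\qquad \kappa_k=\dim H_k/\zeta H_{k-2}.
\]
By \eqref{reduce} and Lemma \ref{norm}, $\beta_*(X(\RR))\le\sum_k\kappa_k$.

The maps $\zeta:H_{k-2}\to H_k$ and $\zeta:H_{2n-k}\to H_{2n+2-k}$ are Poincar\'e dual, so they have the same rank. Therefore
\[
\kappa_{2n+2-k}=\kappa_k-(d_k-d_{k-2}).
\]
The $d_k$ are also the rational Betti numbers, so $d_{k-2}\le d_k$ for $k\le n+1$, by the hard Lefschetz theorem. It follows that
\[
\sum_k\kappa_k\le2\sum_{k\le n+1}\kappa_k.
\]

The class $\zeta$ is the image of a nonzero element of degree $2$ in $A/2A$, and this ring is a domain. Hence $\kappa_k\le\rank A_k-\rank A_{k-2}$. Since $\rank A_k=B_k-B_{k-1}$, we obtain
\[
\sum_{k\le n+1}\kappa_k\le\rank A_{n+1}+\rank A_n=B_{n+1}-B_{n-1}.
\]
This proves the first assertion.

By \cite{RZ}, $B_n$ equals $2\pi(n-1)^{-13/2}I_{13}(4\pi\sqrt{n-1})$ up to a relative error that is exponentially small in $\sqrt n$, where $I_{13}$ is the modified Bessel function. Thus $B_{n\pm1}/B_n=1\pm2\pi n^{-1/2}+O(n^{-1})$, and the second assertion follows.
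\end{proof}

\section{Proof of Theorem \ref{main} and of Corollary \ref{four}}

In Sections \ref{split}--\ref{end} the real structure is odd, and $\cE$ is normalized at a vector $x_0\in\Lambda_+$. We let $(t,s,a)$ be the type of $(\Lambda,\theta)$, so that $t+s+2a=24$, and we let $T$ be the corresponding series of Lemma \ref{tateR}.

\subsection{Reduction to a polynomial ring}\label{split}

\begin{prop}\label{summand}
The surjection $\phi:A/2A\to H$ has a graded $G$-equivariant linear section. Consequently $\hH(A)\to\hH(H)$ is surjective, and
\[
\tau(H)\le[q^n]\,(1+q)\,T(q).
\]
\end{prop}

\begin{proof}
Write $R=R(\Lambda)$. Define $\ch_i(x)\in R\otimes\QQ$ from the $c_j(x)$ by the usual formulas, and put $\ch_0(x)=(x,v)$. Each $\ch_i(x)$ is additive in $x$. Hence the formal series
\[
\sum_j\Bigl(\sum_i(-1)^i\ch_i(x^j)\Bigr)\otimes\Bigl(\sum_i\ch_i(x_j)\Bigr)
\]
does not depend on the choice of dual bases, and it is invariant under $\theta\otimes\theta$.

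View this series as a Chern character, and let $\Delta\in R\otimes R\otimes\QQ$ be the corresponding Chern class of degree $2n$. It is invariant as well. It belongs to $R\otimes R$, because the Chern classes of a tensor product of virtual bundles of given ranks are integral polynomials in the Chern classes of the factors.

Write the image of $\Delta$ in $A\otimes A$ as $\sum_k r_k\otimes r_k'$, with homogeneous terms. By (M2), $\sum_k\phi(r_k)\otimes\phi(r'_k)$ is the class of the diagonal. Define
\[
\psi:H\to A/2A,\qquad \psi(y)=\sum_k\Bigl(\int_My\cdot\phi(r_k)\Bigr)r_k'.
\]
This map preserves degrees, and $\phi\psi$ is the identity. It is equivariant, since $\Delta$ is invariant, $\phi$ is equivariant by Proposition \ref{theta}, and $\gamma_\theta$ preserves the product and the top class of $H$.

It remains to count. As a $G$-module, $R=A\otimes\ZZ[c_1(x_0)]$, with trivial action on the second factor. By Lemma \ref{tateR}, $\hH(A)$ has Hilbert series $(1-q)T$. Poincar\'e duality gives $\tau(H_k)=\tau(H_{2n-k})$, so only degrees $k\le n$ are needed:
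\[
\tau(H)\le\tau(A_n)+2\sum_{k<n}\tau(A_k)=[q^n]\Bigl((1-q)T+2qT\Bigr).\qedhere
\]
\end{proof}

The ring $A$ is infinite-dimensional, but its part of degree at most $n$ is only slightly larger than the lower half of $H$. For this reason the bound is strong enough whenever $a\ge1$. For $a=0$ we compute $\tau(H)$ exactly.

\subsection{Direct computation when $a=0$}

\begin{prop}\label{fock}
If $\theta$ is trivial modulo $2$, then $\tau(H)=[q^n]\,P^{24-s}Q^s$.
\end{prop}

\begin{proof}
\emph{Step 1: a normal form for $\theta$.} The lattices $\Lambda_\pm$ are even and unimodular, and $\Lambda=\Lambda_+\oplus\Lambda_-$. By Proposition \ref{theta}, $\Lambda_+$ has two or three positive squares. Its signature is divisible by $8$, so it contains $U\oplus U$. By Eichler's criterion \cite[Proposition 3.3]{GHS}, we can write $v=e+(n-1)f$ for a hyperbolic pair $e,f\in\Lambda_+$.

The Mukai vector identifies $\Lambda$ with $H^*(S;\ZZ)$, and $v$ has the same expression in terms of a hyperbolic pair spanning $H^0\oplus H^4$. The orthogonal complements of the two hyperbolic planes are isometric. So $\theta$ is conjugate in $\Gamma_v$ to an element of $O(H^2(S;\ZZ))$, extended by the identity on $H^0\oplus H^4$. Conjugation does not change $\tau(H)$, so we may assume that $\theta$ has this form.

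We now take $x_0=-[\cO_p]$ for a point $p\in S$. The universal ideal sheaf itself is normalized at $x_0$, since $u(x_0)=\cE|_{p\times M}$ has trivial determinant.

\emph{Step 2: the action on Nakajima's basis.} The space $\bigoplus_nH^*(S^{[n]};\CC)$ is the polynomial ring in the creation operators $\p_{-m}(\alpha)$, $\alpha\in H^*(S;\CC)$, $m\ge1$ \cite{Na}. For $g\in O(H^2(S;\CC))$, let $\rho(g)$ be the operator that substitutes $\p_{-m}(g\alpha)$ for $\p_{-m}(\alpha)$.

If $g$ is the monodromy of a family of $K3$ surfaces, then $\rho(g)$ is the monodromy of the family of their Douady spaces. In that case $\rho(g)$ respects the cup product and sends $\ch u(x)$ to $\ch u(gx)$. Both properties are Zariski closed conditions on $g$. The monodromy group of $S$ has index $2$ in $O(H^2(S;\ZZ))$ and contains reflections, so it is Zariski dense in $O(H^2(S;\CC))$. Hence both properties hold for all $g$. By (M1) and Proposition \ref{theta}, $\gamma_\theta=\rho(\theta)$.

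\emph{Step 3: the integral structure.} For $\alpha\in H^2(S;\ZZ)$ and a partition $\nu$, let $\mathfrak m_\nu(\alpha)$ be obtained from the monomial symmetric function $m_\nu$ by substituting $\p_{-m}(\alpha)$ for $p_m$. Let $\alpha_1,\dots,\alpha_{22}$ be any basis of $H^2(S;\ZZ)$. By \cite{QW,LQ} (see also \cite[Section 3]{BFGK}), a basis of $H^*(M;\ZZ)$ is formed by the classes
\[
z_\lambda^{-1}\,\p_{-\lambda}(1)\,\p_{-\mu}(\mathrm{pt})\,
\mathfrak m_{\nu^1}(\alpha_1)\cdots\mathfrak m_{\nu^{22}}(\alpha_{22})\,|0\rangle,
\qquad |\lambda|+|\mu|+\sum_i|\nu^i|=n,
\]
where $z_\lambda$ is the order of the centralizer of a permutation of cycle type $\lambda$.

Choose the $\alpha_i$ to be eigenvectors of $\theta$. Exactly $s$ of them have eigenvalue $-1$. The $m_\nu$ form a basis of $\Sym$. So, as a $G$-module, $H^*(M;\ZZ)$ is the part of degree $n$ in a tensor product of $24-s$ trivial modules with Hilbert series $P$ and $s$ copies of $(\Sym,\iota)$. Now apply Lemma \ref{sym}.
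\end{proof}

\subsection{End of the proof of Theorem \ref{main}}\label{end}

By \eqref{reduce} it suffices to estimate $\tau(H)$.

Suppose that $a\ge1$. From $Q\le P$ and $P(q^2)\le P(q)^2$ we get $T\le P(q)^{22}P(q^2)$. On the other hand, Jacobi's triple product identity says that
$Q(q)^2=P(q^2)\sum_{k\in\ZZ}q^{k^2}$. Therefore
\[
P^{22}Q^2-(1+q)T\ \ge\ P(q)^{22}P(q^2)\,(q+2q^4+2q^9+\cdots).
\]
The right-hand side has a positive coefficient in every positive degree. By Proposition \ref{summand}, $\tau(H)<h_n$.

Suppose that $a=0$. Then $\Lambda_-$ is a nonzero even unimodular lattice, so its rank $s$ is at least $2$. By Proposition \ref{fock},
\[
\tau(H)=[q^n]\,P^{24-s}Q^s\le[q^n]\,P^{22}Q^2=h_n.
\]
Since $P-Q\ge2q^2$ and $n\ge2$, the inequality is strict unless $s=2$. If $s=2$, then $\Lambda_-\cong U$. It has one positive square, so by Proposition \ref{theta} it is the invariant lattice of $\sigma^*$.\qed

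\subsection{The upper bound in Corollary \ref{four}}

Let $n=2$, and let $\sigma$ be any real structure. If $\sigma^*$ is nontrivial on $H_1$, then by duality it is nontrivial on $H_3$. So $\tau(H)\le324-4=320$.

Otherwise $H^2(X;\ZZ)$ is the direct sum of its two eigenlattices. Its discriminant group has order $2$, so one of the eigenlattices is unimodular. Choose $\epsilon$ so that this is the $(-\epsilon)$-eigenlattice. It contains no class $y$ as in Definition \ref{parity}. Thus $\sigma$ is odd, and Theorem \ref{main} gives the bound $h_2=320$. The value $320$ is attained by Theorem \ref{sharp}.\qed

\section{Proof of Theorem \ref{sharp} and of Corollary \ref{exponent}}

Let $(S,\sigma)$ be as in Theorem \ref{sharp}. There are such surfaces among the quartics \cite{Kh}. We write $\sigma$ also for the inherited real structure on $M=S^{[n]}$. The universal ideal sheaf $\cE$ is defined over $\RR$, and we use it without any twist. It is normalized at $x_0=-[\cO_p]$, where we take $p\in S(\RR)$.

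Put $\theta x=\overline{\sigma^*x}$ for $x\in\Lambda$. This is an involution in $\Gamma_v$. It is the identity on $H^0(S)\oplus H^4(S)$ and equals $-\sigma^*$ on $H^2(S)$. Since $\overline{\sigma^*u(x)}=u(\theta x)$, we have $\sigma^*=D\gamma_\theta$ on $H^*(M;\ZZ)$. So $\theta$ is the involution of Section \ref{mukai} for $\epsilon=-1$. It fixes $x_0$, and hence $\sigma$ is odd.

The surface $S$ is maximal, so $\theta$ is trivial modulo $2$. Since $\chi(S(\RR))=-16$, the Lefschetz formula shows that the $\sigma$-invariant part of $H^2(S;\ZZ)$ has rank $2$. Thus $s=2$, and Proposition \ref{fock} gives $\tau(H)=h_n$.

Let $C\subset H$ be the image of $H^*_G(M)$. It is a graded subring. By Proposition \ref{borel}, it remains to show that every class in $\hH(H)$ has a representative in $C$.

\begin{lem}\label{lift}
Modulo $2$, the ring $C$ contains
\begin{itemize}
\item[1)] the Chern classes $c_i(u(x))$, for $x\in\Lambda_+$;
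\item[2)] the power sums $p_k(u(x))$ of the Chern roots of $u(x)$, for $x\in\Lambda_-$.
\end{itemize}
\end{lem}

\begin{proof}
A Real vector bundle in the sense of Atiyah \cite{At} is in particular a $G$-equivariant real vector bundle. Its equivariant Stiefel--Whitney classes lift the reductions of its Chern classes. By multiplicativity, the reduced Chern classes of any class in $KR$-theory lift to equivariant cohomology.

1) The lattice $\Lambda_+$ is generated by $\cO_p$ and by the topological line bundles $L$ with $\sigma^*c_1(L)=-c_1(L)$. Each such $L$ admits a Real structure, because $S$ is simply connected and has a real point. So every $x\in\Lambda_+$ comes from $KR(S)$. The class of $\cE$ comes from $KR(S\times M)$. By the Thom isomorphism for Real bundles \cite{At}, the push-forward $f_{2!}$ is defined in $KR$-theory. Hence $u(x)$ comes from $KR(M)$.

2) For $x\in\Lambda_-$ we have $\ch(x)=\alpha\in H^2(S;\ZZ)$. The Riemann--Roch formula gives $\ch u(x)=f_{2*}(f_1^*\alpha\cdot\ch\cE)$. Represent the Poincar\'e dual of $\alpha$ by a map $S^2\to S$. The pull-back of $\cE$ to $S^2\times M$ has the form
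\[
1\boxtimes u(x_0)+(\cO(1)-1)\boxtimes y,
\]
and the formula just stated shows that $\ch y=\ch u(x)$.

Let $z$ be the generator of $H^2(S^2;\ZZ)$. Since $z^2=0$, the splitting principle shows that the total Chern class of $(\cO(1)-1)\boxtimes y$ is $1+z\sum_k(-1)^kp_k(y)$. Hence
\begin{equation}\label{slant}
f_{2*}\bigl(f_1^*\alpha\cdot c(\cE)\bigr)=c(u(x_0))\sum_k(-1)^kp_k(u(x)).
\end{equation}

As $S$ is maximal, the reduction of $\alpha$ lifts to $H^2_G(S)$. The reduction of $c(\cE)$ lifts to $H^*_G(S\times M)$, and $f_{2*}$ is defined in equivariant cohomology. So the left-hand side of \eqref{slant} lies in $C$. By 1), $c(u(x_0))^{-1}=c(u(-x_0))$ lies in $C$ too. Since $C$ is graded, each $p_k(u(x))$ lies in $C$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{sharp}]
Choose a basis $y_1,y_2$ of $\Lambda_-$. Then
\[
A=\bigl(R(\Lambda_+)/(c_1(x_0))\bigr)\otimes R(\ZZ y_1)\otimes R(\ZZ y_2).
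\]
The involution is trivial on the first factor and equals $\iota$ on the other two. By Lemma \ref{sym}, every class in $\hH(A)$ is represented by a polynomial in the $c_i(x)$, $x\in\Lambda_+$, and in the power sums $p_k(y_1)$, $p_k(y_2)$. By Lemma \ref{lift}, $\phi$ sends such a polynomial into $C$. By Proposition \ref{summand}, $\hH(A)\to\hH(H)$ is surjective. Therefore $\beta_*(M(\RR))=\tau(H)=h_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exponent}]
By Theorems \ref{main} and \ref{sharp}, the largest value is $h_n$. As $w\to0^+$,
\[
\log P(e^{-w})\sim\frac{\pi^2}{6w},\qquad \log Q(e^{-w})\sim\frac{\pi^2}{24w}.
\]
So the logarithms of $P^{22}Q^2$ and $P^{24}$ are asymptotic to $15\pi^2/(4w)$ and $4\pi^2/w$, respectively. Both series have nondecreasing coefficients. The Hardy--Ramanujan Tauberian theorem \cite{HR} then gives $\log h_n\sim\pi\sqrt{15n}$ and $\log B_n\sim4\pi\sqrt n$.
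\end{proof}

\section{Examples and applications}

\subsection{Small dimensions}

The first values of the two bounds are as follows.
\[
\begin{array}{c|ccccc}
n&1&2&3&4&5\\\hline
B_n&24&324&3200&25650&176256\\
h_n&24&320&3104&24358&163552\\
B_n-h_n&0&4&96&1292&12704
\end{array}
\]
The bounds agree only for $K3$ surfaces. For $n=2$ the gap is the deficiency $4$ found in \cite{KR}. By Corollary \ref{four}, the real locus of the Fano variety of lines on any nonsingular real cubic fourfold has total Betti number at most $320$.

\subsection{Involutions with invariant lattice of rank one}

Let $X$ carry a polarization $\lambda$ of square $2$, and let $\sigma$ be the anti-symplectic involution whose invariant lattice is $\ZZ\lambda$. The fixed loci of these involutions were studied by L.~Flapan, E.~Macr\`i, K.~O'Grady and G.~Sacc\`a \cite{FMOS}.

Here $-\sigma^*$ is the reflection in $\lambda$, so we may take $\epsilon=-1$, and then $\Lambda_-=\ZZ\lambda$. The type of $(\Lambda,\theta)$ is $(22,0,1)$. If $\lambda$ has divisibility $1$, then $\sigma$ is odd. Proposition \ref{summand} bounds the total Betti number of its fixed locus by
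\[
[q^n]\,(1+q)P(q)^{22}P(q^2).
\]
If $\lambda$ has divisibility $2$ and $n\ge3$, then $\sigma$ is even.

\subsection{On even real structures}\label{even}

For an even real structure, no normalization of $\cE$ makes the line bundle $L_\theta$ in \eqref{twist} trivial. By \eqref{chern}, the twist changes the universal polynomial $\Delta$ by a multiple of the universal Chern class of degree $2n-1$. That class vanishes on $M\times M$, but not in $A\otimes A$. So the proof of Proposition \ref{summand} does not give an equivariant section.

We do not know whether $\beta_*(X(\RR))\le h_n$ for even real structures with $n\ge3$. Nor do we know whether, for them, the ratio in Theorem \ref{all} decays exponentially in $\sqrt n$.

\end{document}
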